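\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rme{\mathrm{e}}
\newcommand\rmi{\mathrm{i}}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
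\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\begin{document}

\title[Low-lying zeros in families over the projective line]{Low-lying zeros in families over the projective line: Primes up to the size of the family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz and Sarnak predicted how the zeros of a family of $L$-functions are distributed near the central point. Fouvry--Pomyka{\l}a, Michel, Silverman and Miller studied the fibres of an elliptic surface over the integers. We consider the fibres over all rational points of height at most $X$. Under the Riemann hypothesis for these fibres and Nagao's formula for the surface, we evaluate the explicit formula with primes up to $X^{2-\varepsilon}$, essentially the size of the family, whereas estimating each prime separately reaches $X^{4/3-\varepsilon}$. Assuming only the Riemann hypothesis, we deduce that the elliptic curves over $\QQ$ with torsion subgroup $\ZZ/5$, $\ZZ/6$ or $\ZZ/2\times\ZZ/4$ have average analytic rank at most $5/2$, and that a positive proportion of them have analytic rank at most one. We also deduce that $L(1/2,\chi)\neq0$ for at least a quarter of the quadratic characters given by the values of a binary quartic form. The proof uses a Poisson summation in two variables which carries the family to itself at a smaller height, and a covariance computation which excludes the extremal case of the rank bound.
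\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $E_t$ be the fibres of an elliptic surface over $\PP^1_\QQ$, and let $d$ be the degree of its conductor. The density conjecture of Katz and Sarnak \cite{KS} (see \cite{SST} for geometric families) describes the zeros of $L(s,E_t)$ near the central point as $t$ varies. By the explicit formula, it is a statement about the sums
\begin{equation}\label{eq:basic}
\sum_{t}\sum_{p\leq P}\frac{a_p(E_t)\log p}{p}.
\end{equation}
The larger $P$ can be taken, the better the resulting bound for the average analytic rank.

For the family of all elliptic curves, this method gives the bounds $2.3$, $2$ and $25/14$ under the generalized Riemann hypothesis. They are due to Brumer \cite{Bru}, Heath-Brown \cite{HB} and Young \cite{You}. Young's bound is less than $2$, so it implies that a positive proportion of the curves have analytic rank at most one. He also treated several families with rational torsion. His arguments rest on explicit evaluations of character sums which are particular to each family.

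General elliptic surfaces were considered by Fouvry and Pomyka{\l}a \cite{FP}, Michel \cite{Mic}, Silverman \cite{Sil} and Miller \cite{Mil}, with $t$ running over the integers up to $X$. Here one can take $P$ almost as large as $X$. Under standard conjectures this gives Silverman's bound $r+d+1/2$ for the average rank, where $r$ is the generic rank.

Now let $t$ run over the points of $\PP^1(\QQ)$ of height at most $X$. This is the ordering that occurs when elliptic curves with a given level structure are ordered by height, and explicit rank bounds in that setting were obtained by Cho and Jeong \cite{CJ} and by Cho, Jeong and Park \cite{CJP}. The family has about $X^2$ members. Fixing the denominator of $t$ allows $P=X^{1-\varepsilon}$. Completing the sum in both the numerator and the denominator, one prime at a time, allows $P=X^{4/3-\varepsilon}$. A surface with nonconstant $j$-invariant has $d\geq4$, so these ranges give at best the bound $7/2$. Such a bound says nothing about curves of rank at most one.

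\subsection{Main results in this paper}
We will reach $P=X^{2-\varepsilon}$. Write $t=(a:b)$ with coprime integers $a,b$, and put $H(t)=\max(|a|,|b|)$. We treat two kinds of families together.
\begin{itemize}
\item[(E)] $E_t$ is the curve $y^2=x^3+A(a,b)x+B(a,b)$. Here $A,B$ are integral binary forms of degrees $4\nu,6\nu$, with no common zero at which they vanish to orders at least $4$ and $6$. We put $F=4A^3+27B^2$ and require $A^3/F$ to be nonconstant. Let $d$ be the number of distinct zeros of $F$ in $\PP^1(\overline\QQ)$, the common zeros of $A$ and $B$ being counted twice. Let $\cT_0$ be the set of rational zeros of $F$. We put $L(s,t)=L(s+1/2,E_t)$ and $\kappa=1/2$.
\item[(Q)] $F$ is an integral binary quartic form with nonzero discriminant, and $d=4$. Let $\cT_0$ be the set of $t$ for which $F(a,b)$ is a square, possibly zero. We put $L(s,t)=L(s,\chi_t)$, where $\chi_t$ is the primitive character of $\QQ(\sqrt{F(a,b)})$, and $\kappa=-1/2$, $r=0$.
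\end{itemize}
For $t\notin\cT_0$ the function $L(s,t)$ is entire and has a functional equation; in case (E) this is the modularity theorem \cite{BCDT}. Let $N_t$ be its conductor and $\rho_t$ its order of vanishing at $s=1/2$.

All our results are conditional on the following assumption.

\begin{assumption}\label{ass:rh}
For every $t\in\PP^1(\QQ)-\cT_0$, the nontrivial zeros of $L(s,t)$ lie on the line $\operatorname{Re}s=1/2$.
\end{assumption}

In case (E) we say that \emph{Nagao's formula holds with the value $r$} if
\begin{equation}\label{eq:nagao}
\lim_{y\to\infty}\frac1y\sum_{p\leq y}\frac{\log p}{p}\sum_{\substack{x\in\PP^1(\FF_p)\\F(x)\neq0}}a_p(E_x)=-r .
\end{equation}
This is conjectured to hold with $r$ equal to the generic rank, and it is a theorem of Rosen and Silverman \cite{RS} for rational surfaces. It holds unconditionally for the surfaces in Corollary \ref{cor:torsion} and Theorem \ref{thm:positive} below.

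Fix a sublattice $\Lambda\subseteq\ZZ^2$ of finite index which contains a primitive vector, and a bounded Jordan measurable set $\cB\subset\RR^2$ of positive area. Let $\Lambda^*$ be the set of $(a,b)\in\Lambda$ with $\gcd(a,b)=1$ and $(a:b)\notin\cT_0$. We write $\EE_X$ for the average over
\[
\cF(X)=\Lambda^*\cap X\cB ,
\]
and always put $t=(a:b)$. For $\Lambda=\ZZ^2$ and $\cB=[-1,1]^2$ this is the average over $H(t)\leq X$.

A \emph{test function} is a real even Schwartz function $\varphi$ whose Fourier transform $\widehat\varphi$ has compact support. Put $L=d\log X$ and $\ell_t=(\log N_t)/L$. For a nontrivial zero $1/2+\rmi\gamma$ of $L(s,t)$ put $\widetilde\gamma=\gamma L/2\pi$, and define
\[
D_t(\varphi)=\sum_\gamma\varphi(\widetilde\gamma),\qquad
\widetilde D_t(\varphi)=D_t(\varphi)-\ell_t\widehat\varphi(0)-(\kappa+r)\varphi(0).
\]
Zeros are counted with multiplicity. Finally put
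\[
C(\varphi_1,\varphi_2)=2\int_\RR|u|\,\widehat\varphi_1(u)\widehat\varphi_2(u)\,\rmd u,\qquad
\mathfrak M(\varphi_1,\dots,\varphi_k)=\sum_{\Pi}\prod_{\{i,j\}\in\Pi}C(\varphi_i,\varphi_j),
\]
where $\Pi$ runs over the partitions of $\{1,\dots,k\}$ into pairs. Thus $\mathfrak M=0$ when $k$ is odd.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:rh} holds, and in case {\rm(E)} also \eqref{eq:nagao}. Let $\varphi_1,\dots,\varphi_k$ be test functions such that $\widehat\varphi_i$ is supported in $[-\sigma_i,\sigma_i]$ and $\sigma_1+\dots+\sigma_k<2/d$. Then
\[
\lim_{X\to\infty}\EE_X\prod_{i=1}^k\widetilde D_t(\varphi_i)=\mathfrak M(\varphi_1,\dots,\varphi_k).
\]
Consequently
\begin{equation}\label{eq:rank}
\limsup_{X\to\infty}\EE_X\,\rho_t\leq r+\kappa+\frac d2 .
\end{equation}
\end{theorem}

\begin{remark}
If no irreducible factor of $F$ has degree greater than $6$, the squarefree sieve of Greaves \cite{Gre} allows one to replace $\ell_t$ by $1$. The case $k=1$ is then the one-level density conjecture for support in $(-2/d,2/d)$. We will only need the upper bound $\ell_t\leq1+o(1)$. Gaussian moments of this shape were found by Hughes and Rudnick \cite{HR} for Dirichlet $L$-functions. We prove nothing for larger support.
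\end{remark}

The height of an elliptic curve over $\QQ$ is $\max(4|A_0|^3,27B_0^2)$, where $y^2=x^3+A_0x+B_0$ is its minimal integral model of this shape.

\begin{corollary}\label{cor:torsion}
Let $T$ be one of the groups below, and assume the Riemann hypothesis for the elliptic curves over $\QQ$ whose torsion subgroup contains $T$. Order the curves with torsion subgroup $T$ by height. Then the upper limit of their average analytic rank is bounded as follows.
\[
\begin{array}{l|c}
T&\text{bound}\\\hline
\ZZ/5,\quad\ZZ/6,\quad\ZZ/2\times\ZZ/4&5/2\\
\ZZ/7,\quad\ZZ/8,\quad\ZZ/2\times\ZZ/6&7/2\\
\ZZ/9,\quad\ZZ/10&9/2\\
\ZZ/12,\quad\ZZ/2\times\ZZ/8&11/2
\end{array}
\]
\end{corollary}

The bound $5/2$ still allows half of the curves to have rank $2$ and the other half rank $3$. The case $k=2$ of Theorem \ref{thm:main} rules this out.

\begin{theorem}\label{thm:positive}
In case {\rm(E)}, suppose that the surface is semistable with exactly four singular fibres, at least two of which lie over rational points. Suppose that Assumption \ref{ass:rh} holds. Then
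\[
\#\{t\in\PP^1(\QQ)-\cT_0\ |\ H(t)\leq X,\ \rho_t\leq1\}\gg X^2
\]
for all large $X$. In particular, under the hypothesis of Corollary \ref{cor:torsion}, a positive proportion of the elliptic curves over $\QQ$ with torsion subgroup $T$ have analytic rank at most one, for each of $T=\ZZ/5$, $\ZZ/6$ and $\ZZ/2\times\ZZ/4$.
\end{theorem}

By the theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}, these curves have finite Tate--Shafarevich group and satisfy the rank part of the Birch and Swinnerton-Dyer conjecture.

Case (Q) gives the following result towards Chowla's nonvanishing conjecture. For the family of all quadratic characters see \"Ozl\"uk and Snyder \cite{OS}.

\begin{corollary}\label{cor:quartic}
In case {\rm(Q)}, under Assumption \ref{ass:rh}, we have $L(1/2,\chi_t)\neq0$ for a proportion at least $1/4-o(1)$ of the $t$ with $H(t)\leq X$.
\end{corollary}

With $P=X^{4/3-\varepsilon}$ the average order of vanishing in case (Q) is only bounded by $5/2$, which gives no nonvanishing.

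\subsection{An overview of the proof}
The normalized $p$-th coefficient of $L(s,t)$ is a function on $\PP^1(\FF_p)$. Let $\psi_p$ be this function minus its mean, regarded as a homogeneous function on $\FF_p^2$. Any such function is its own symplectic Fourier transform. Hence Poisson summation in $(a,b)$ gives
\[
\sum_{v\in\ZZ^2}\Phi\Big(\frac vX\Big)\psi_p(v)=\frac{X^2}{p}\sum_{w\in\ZZ^2}\check\Phi\Big(\frac{Xw}{p}\Big)\psi_p(w).
\]
The dual variable $w$ describes a member of the \emph{same} family, of height at most about $p/X$. For fixed $w$ we can therefore sum over $p$ by Assumption \ref{ass:rh}. This gives a power saving as long as $p/X$ is smaller than $X$ by a power.

Next we show that the reductions of $t$ modulo several primes behave like independent random variables, as long as the product of the primes is below $X^{2-\varepsilon}$. This gives the moments with a smooth weight. We remove the weight by majorizing with test functions of small support.

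Finally we prove Theorem \ref{thm:positive}. The root numbers are equidistributed on a suitable lattice (Appendix \ref{sec:root}). If almost all ranks were at least $2$, then \eqref{eq:rank} would be an equality. The rescaled zeros would then concentrate on $2\ZZ$, and the rank would equal $5/2\pm1/2$. But the covariances in Theorem \ref{thm:main} force a standard deviation larger than $1/2$.

The use of the Riemann hypothesis after Poisson summation goes back to \cite{OS} and \cite{You}. The self-duality over $\FF_p$ is elementary and classical. For the Legendre symbol of a binary quadratic form it appears in Cheng's work on the trace formula \cite{Che}, where a Poisson summation in two variables is likewise followed by an analysis of the sum over the modulus. Cheer and Goldston \cite{CG} exploited the rigidity of an extremal configuration of zeros in their work on simple zeros of $\zeta(s)$.

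\subsection{Notations}
\begin{itemize}
\item $\rme(x)=\rme^{2\pi\rmi x}$ and $\widehat\varphi(u)=\int_\RR\varphi(x)\rme(-xu)\,\rmd x$.
\item For $v,w\in\RR^2$ we put $|v|=\max(|v_1|,|v_2|)$ and $\langle v,w\rangle=v_1w_2-v_2w_1$.
\item For $\Phi\in C_c^\infty(\RR^2)$ we put $\check\Phi(w)=\int_{\RR^2}\Phi(v)\rme(-\langle v,w\rangle)\,\rmd v$.
\item $[v]$ is the point of $\PP^1$ defined by a nonzero vector $v$. A vector is \emph{primitive} if its coordinates are coprime integers.
\item For a function $g$ on $\PP^1(\FF_p)$, $\mathrm m(g)$ is its mean value. We evaluate $g$ at a point of $\PP^1(\QQ)$ by reducing modulo $p$. For $v\in\ZZ^2$ we put $g(v)=g([v])$ if $v\notin p\ZZ^2$, and $g(v)=0$ if $v\in p\ZZ^2$.
\item $\varepsilon$ is a small positive number which may change from line to line. Implied constants may depend on the family, on $\Lambda$, $\cB$, $k$, $\varepsilon$, and on the weights and test functions.
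\end{itemize}

\section{Preliminaries}
From now on the hypotheses of Theorem \ref{thm:main} are in force.

\subsection{The local coefficients}\label{subsec:local}
Let $S$ be a sufficiently large finite set of primes, containing those which divide $6[\ZZ^2:\Lambda]$. For $p\notin S$ and $x\in\PP^1(\FF_p)$ put $\lambda_p(x)=0$ if $F(x)=0$. Otherwise put
\[
\lambda_p(x)=\frac{a_p(E_x)}{\sqrt p}\quad\text{in case (E)},\qquad
\lambda_p(x)=\leg{F(x)}{p}\quad\text{in case (Q)}.
\]
These values do not depend on the vector representing $x$. Write $-L'/L(s,t)=\sum_nc_t(n)n^{-s}$. Then $c_t$ is supported on prime powers, $|c_t(p^j)|\leq2\log p$, and for $p\notin S$ with $p\nmid F(a,b)$ we have
\begin{equation}\label{eq:coeff}
c_t(p)=\lambda_p(t)\log p,\qquad c_t(p^2)=\big(\lambda_p(t)^2-1-2\kappa\big)\log p .
\end{equation}
We will use the estimates
\begin{equation}\label{eq:means}
\mathrm m(\lambda_p)\ll p^{-1/2},\qquad
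\mathrm m(\lambda_p^2)=1+O(p^{-1/2}),\qquad
\sum_{\substack{p\leq y\\p\notin S}}\sqrt p\,\mathrm m(\lambda_p)\log p=-ry+o(y).
\end{equation}

In case (E), the $L$-function of the reduction of the surface, viewed as an elliptic curve over $\FF_p(t)$, is a polynomial of degree $d-4$ whose inverse roots have absolute value $p$ (Grothendieck and Deligne \cite{Del2}). Its linear coefficient gives
\begin{equation}\label{eq:deligne}
\Big|\sum_{F(x)\neq0}a_p(E_x)\Big|\leq(d-4)p+d .
\end{equation}
This proves the first estimate. The second is Michel's theorem \cite{Mic} for surfaces with nonconstant $j$-invariant, and the third is \eqref{eq:nagao}. Note that for $d=4$, \eqref{eq:deligne} implies Nagao's formula with $r=0$.

In case (Q) we have $\sum_x\lambda_p(x)=-a_p(J)$, where $J$ is the Jacobian of the genus one curve $y^2=F(a,b)$. The first estimate is Hasse's bound and the second is trivial. The third is the prime number theorem for the newform attached to $J$.

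We also have
\begin{equation}\label{eq:cond}
N_t\ll H(t)^d .
\end{equation}
This is clear in case (Q). In case (E) the primes of $S$ contribute a bounded factor. A bad prime $p\notin S$ divides $F_j(a,b)$ for an irreducible factor $F_j$ of $F$. Its exponent in $N_t$ is at most $2$, and it is $1$ if $F_j\nmid A$. This gives \eqref{eq:cond}.

\subsection{Counting the parameters}
The set $\cT_0$ is thin, so it has $O(R)$ points of height at most $R$ \cite[\S9.7]{Ser}. Summing over the greatest common divisor of the coordinates, we get
\begin{equation}\label{eq:thin}
\#\{v\in\ZZ^2-\{0\}\ |\ |v|\leq R,\ [v]\in\cT_0\}\ll R\log(2+R).
\end{equation}
For a weight $\Phi$ on $\RR^2$ and a function $f$ of $t$ we write
\[
\cS_\Phi(f)=\sum_{v\in\Lambda^*}\Phi(v/X)f([v]).
\]
If $\Phi\in C_c^\infty(\RR^2)$ or $\Phi=\mathbf 1_\cB$, then M\"obius inversion and \eqref{eq:thin} give
\begin{equation}\label{eq:count}
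\cS_\Phi(1)=c_\Lambda X^2\int_{\RR^2}\Phi+o(X^2),\qquad
c_\Lambda=\prod_p\Big(1-\frac1{[\Lambda:\Lambda\cap p\ZZ^2]}\Big)\cdot\frac{1}{[\ZZ^2:\Lambda]}>0 .
\end{equation}

\subsection{The explicit formula}
For a test function $\varphi$ and $p\notin S$ define a function on $\PP^1(\FF_p)$ by
\begin{equation}\label{eq:defg}
g_{\varphi,p}=-\frac{2\log p}{L}\left[\frac{\lambda_p-\mathrm m(\lambda_p)}{\sqrt p}\,\widehat\varphi\Big(\frac{\log p}{L}\Big)+\frac{\lambda_p^2-\mathrm m(\lambda_p^2)}{p}\,\widehat\varphi\Big(\frac{2\log p}{L}\Big)\right].
\end{equation}
It has mean zero and is $O(p^{-1/2})$. If $\widehat\varphi$ is supported in $[-\sigma,\sigma]$, it vanishes for $p>X^{d\sigma}$. Put
\[
R_t(\varphi)=\sum_{p\notin S}g_{\varphi,p}(t).
\]

\begin{lemma}\label{lem:explicit}
Uniformly for $t\notin\cT_0$ with $H(t)\ll X$, we have $\widetilde D_t(\varphi)=R_t(\varphi)+o(1)$.
\end{lemma}
\begin{proof}
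The explicit formula \cite[Theorem 5.12]{IK} gives
\[
D_t(\varphi)=\ell_t\widehat\varphi(0)-\frac2L\sum_n\frac{c_t(n)}{\sqrt n}\,\widehat\varphi\Big(\frac{\log n}{L}\Big)+O\Big(\frac1L\Big).
\]
The primes of $S$ and the powers $p^j$ with $j\geq3$ contribute $O(1/L)$. Splitting the sum at $p=\log X$, we see that
\[
\sum_{p\mid F(a,b)}\frac{\log p}{\sqrt p}\ll\sqrt{\log X}.
\]
Hence we may use \eqref{eq:coeff} for all $p\notin S$, at the cost of $o(1)$. The sum over $n$ then contributes $R_t(\varphi)$ plus
\[
-\frac2L\sum_{p\notin S}\mathrm m(\lambda_p)\frac{\log p}{\sqrt p}\,\widehat\varphi\Big(\frac{\log p}{L}\Big)
-\frac2L\sum_{p\notin S}\big(\mathrm m(\lambda_p^2)-1-2\kappa\big)\frac{\log p}{p}\,\widehat\varphi\Big(\frac{2\log p}{L}\Big).
\]
By \eqref{eq:means} and partial summation, this tends to
\[
2r\int_0^\infty\widehat\varphi(u)\,\rmd u+4\kappa\int_0^\infty\widehat\varphi(2u)\,\rmd u=(r+\kappa)\varphi(0).\qedhere
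\]
\end{proof}

The next lemma places no restriction on the height of $t$.

\begin{lemma}\label{lem:rh}
For $t\notin\cT_0$ and $\tau\in\RR$ we have
\[
\sum_{p\notin S}g_{\varphi,p}(t)p^{\rmi\tau}\ll(1+|\tau|)\log^3(XH(t)).
\]
\end{lemma}
\begin{proof}
By Assumption \ref{ass:rh}, \eqref{eq:cond} and \cite[Theorem 5.15]{IK}, we have $\sum_{n\leq y}c_t(n)\ll y^{1/2}\log^2(yH(t))$ for $y\geq2$. The higher prime powers, the primes of $S$ and the primes dividing $F(a,b)$ contribute $O(y^{1/2}+\log H(t))$. Therefore
\[
\sum_{\substack{p\leq y\\p\notin S}}\lambda_p(t)\log p\ll y^{1/2}\log^2(yH(t)).
\]
Partial summation now bounds the contribution of $\lambda_p/\sqrt p$ in \eqref{eq:defg}. By \eqref{eq:means} the rest of $g_{\varphi,p}$ is $O(1/p)$, and we estimate it trivially.
\end{proof}

\section{A Poisson summation in two variables}
Let $n$ be squarefree. For each $p\mid n$ let $g_p$ be a function on $\PP^1(\FF_p)$ with mean zero. Put
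\[
G(v)=\prod_{p\mid n}g_p(v)\qquad(v\in\ZZ^2).
\]
Recall that $g_p(v)=0$ for $v\in p\ZZ^2$. We first compute the transformed sum.

\begin{lemma}\label{lem:selfdual}
For every $w\in\ZZ^2$ we have
\[
\sum_{v\bmod n}G(v)\,\rme\Big(\frac{\langle v,w\rangle}{n}\Big)=nG(w).
\]
\end{lemma}
\begin{proof}
Suppose first that $n=p$. We split $\FF_p^2-\{0\}$ into lines. If $w\equiv0\pmod p$, the sum is $(p-1)\sum_xg_p(x)=0$, as required. Otherwise the line $[w]$ contributes $(p-1)g_p(w)$, and every other line $x$ contributes $-g_p(x)$. The total is
\[
pg_p(w)-\sum_{x\in\PP^1(\FF_p)}g_p(x)=pg_p(w).
\]
For general $n$, the Chinese remainder theorem expresses the sum as the product of the sums modulo $p\mid n$, with $w$ multiplied by a unit in each of them. Since $g_p$ is invariant under units, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:poisson}
Let $\Lambda'\subseteq\ZZ^2$ be a sublattice whose index $m$ is coprime to $n$. For $\Phi\in C_c^\infty(\RR^2)$ and $Y>0$ we have
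\[
\sum_{v\in\Lambda'}\Phi\Big(\frac vY\Big)G(v)=\frac{Y^2}{mn}\sum_{w\in\Lambda'}\check\Phi\Big(\frac{Yw}{mn}\Big)G(w).
\]
\end{proposition}
\begin{proof}
If $\Lambda'=\ZZ^2$, Poisson summation in each residue class modulo $n$ turns the left hand side into
\[
\frac{Y^2}{n^2}\sum_{w\in\ZZ^2}\check\Phi\Big(\frac{Yw}{n}\Big)\sum_{v\bmod n}G(v)\,\rme\Big(\frac{\langle v,w\rangle}{n}\Big),
\]
and we apply Lemma \ref{lem:selfdual}. In general write $\Lambda'=M\ZZ^2$ with $\det M=m$. The matrix $M$ permutes $\PP^1(\FF_p)$ for $p\mid n$, so the first case applies to $G\circ M$ and $\Phi\circ M$. Since $\langle Mv,Mw\rangle=m\langle v,w\rangle$, the transform of $\Phi\circ M$ at $w$ is $m^{-1}\check\Phi(Mw/m)$. This gives the formula.
\end{proof}

\section{Bounds of the sums over primes}
In this section we prove the main estimate.

\begin{theorem}\label{thm:key}
Let $k\geq1$, and let $P_1,\dots,P_k\geq1$ satisfy $P:=P_1\cdots P_k\leq X^2$. For $1\leq i\leq k$ and $p\notin S$ let $g_{i,p}$ be a function on $\PP^1(\FF_p)$ with mean zero, vanishing for $p>P_i$. Suppose that
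\begin{equation}\label{eq:hyp}
g_{i,p}\ll p^{-1/2},\qquad
\sum_{p\notin S}g_{i,p}(t)p^{\rmi\tau}\ll(1+|\tau|)\log^3(XH(t))\quad(t\notin\cT_0,\ \tau\in\RR).
\end{equation}
Then for $\Phi\in C_c^\infty(\RR^2)$ we have
\[
\sum_{v\in\Lambda^*}\Phi\Big(\frac vX\Big)\sum_{\substack{p_1,\dots,p_k\notin S\\\text{distinct}}}\ \prod_{i=1}^kg_{i,p_i}(v)\ll X^{1+\varepsilon}P^{1/2}.
\]
The implied constant depends on the $g_{i,p}$ only through the constants in \eqref{eq:hyp}.
\end{theorem}

\subsection{Preparations}
For $v\in\ZZ^2-\{0\}$, not necessarily primitive, define
\[
\cG(v,\tau)=\sum_{\substack{p_1,\dots,p_k\notin S\\\text{distinct}}}\ \prod_{i=1}^kg_{i,p_i}(v)p_i^{\rmi\tau}.
\]

\begin{lemma}\label{lem:pointwise}
We always have $\cG(v,\tau)\ll P^{1/2}$. If $[v]\notin\cT_0$, then $\cG(v,\tau)\ll(1+|\tau|)^k(X|v|)^\varepsilon$.
\end{lemma}
\begin{proof}
The first bound follows from $g_{i,p}\ll p^{-1/2}$. For the second, we remove the condition that the primes be distinct by inclusion and exclusion. This writes $\cG(v,\tau)$ as a fixed linear combination, over the partitions $\Pi$ of $\{1,\dots,k\}$, of the products
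\[
\prod_{I\in\Pi}\ \sum_{p\notin S}p^{\rmi|I|\tau}\prod_{i\in I}g_{i,p}(v).
\]
If $|I|\geq2$, the sum over $p$ is $\ll\sum_{p\leq P}1/p\ll\log X$. If $|I|=1$, it is the sum in \eqref{eq:hyp} for $t=[v]$, with the primes dividing both coordinates of $v$ left out. There are $O(\log(2|v|))$ such primes. Multiplying these bounds gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
By \eqref{eq:thin} and Lemma \ref{lem:pointwise}, we may add the primitive vectors of $\Lambda$ with $[v]\in\cT_0$ at the cost of $O(X^{1+\varepsilon}P^{1/2})$. By M\"obius inversion, the sum over all primitive vectors of $\Lambda$ is
\[
\sum_{e\ll X}\mu(e)T_e,\qquad T_e=\sum_{v\in\Lambda_e-\{0\}}\Phi\Big(\frac vY\Big)\cG(ev,0),
\]
where $Y=X/e$ and $\Lambda_e=\{v\in\ZZ^2\ |\ ev\in\Lambda\}$. Since $\Lambda_e\supseteq\Lambda$, its index $m$ is bounded and has all its prime factors in $S$. It suffices to prove that
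\begin{equation}\label{eq:Te}
T_e\ll X^\varepsilon YP^{1/2}.
\end{equation}

We estimate $T_e$ in two ways. Lemma \ref{lem:pointwise} and \eqref{eq:thin} give directly
\begin{equation}\label{eq:first}
T_e\ll X^\varepsilon\big(Y^2+YP^{1/2}\big).
\end{equation}

For the second estimate, fix distinct $p_1,\dots,p_k$ and put $n=p_1\cdots p_k$. The function $v\mapsto\prod_ig_{i,p_i}(ev)$ vanishes identically if $\gcd(e,n)>1$, and equals $\prod_ig_{i,p_i}(v)$ otherwise. In both cases Proposition \ref{prop:poisson} applies to it, and the term $w=0$ vanishes. Hence
\[
T_e=\sum_{w\in\Lambda_e-\{0\}}\ \sum_{\substack{p_1,\dots,p_k\notin S\\\text{distinct}}}\frac{Y^2}{mn}\,\check\Phi\Big(\frac{Yw}{mn}\Big)\prod_{i=1}^kg_{i,p_i}(ew).
\]
Insert a smooth dyadic partition of unity $1=\sum_N\beta(n/N)$, with $\beta$ supported in $[1/2,2]$. Only $O(\log X)$ values $1\leq N\leq2P$ occur. Put
\[
f_{w,N}(x)=\frac{Y^2}{mx}\,\check\Phi\Big(\frac{Yw}{mx}\Big)\beta\Big(\frac xN\Big).
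\]
Since $\check\Phi$ is a Schwartz function, $(x\,\rmd/\rmd x)^jf_{w,N}\ll_jY^2N^{-1}(1+Y|w|/N)^{-4}$ for every $j\geq0$. Mellin inversion therefore gives
\[
f_{w,N}(x)=\int_\RR\widetilde f_{w,N}(\tau)x^{\rmi\tau}\,\rmd\tau,\qquad
\widetilde f_{w,N}(\tau)\ll\frac{Y^2}{N}\Big(1+\frac{Y|w|}{N}\Big)^{-4}(1+|\tau|)^{-k-2},
\]
and so
\[
T_e=\sum_N\sum_{w\in\Lambda_e-\{0\}}\int_\RR\widetilde f_{w,N}(\tau)\,\cG(ew,\tau)\,\rmd\tau .
\]
We now apply Lemma \ref{lem:pointwise} to the dual vectors. For any $R>0$ we have
\[
\sum_{w\neq0}|w|^\varepsilon\Big(1+\frac{|w|}R\Big)^{-4}\ll R^{2+\varepsilon},\qquad
\sum_{\substack{w\neq0\\ [w]\in\cT_0}}\Big(1+\frac{|w|}R\Big)^{-4}\ll R^{1+\varepsilon},
\]
the second bound coming from \eqref{eq:thin}. We take $R=N/Y\ll X^2$ and obtain
\begin{equation}\label{eq:second}
T_e\ll X^\varepsilon\sum_N\frac{Y^2}{N}\Big(\frac{N^2}{Y^2}+\frac NYP^{1/2}\Big)\ll X^\varepsilon\big(P+YP^{1/2}\big).
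\end{equation}
Since $\min(Y^2,P)\leq YP^{1/2}$, the estimates \eqref{eq:first} and \eqref{eq:second} imply \eqref{eq:Te}.\qed

\section{Asymptotic formula for the smoothed moments}

\begin{proposition}\label{prop:smooth}
Let $\varphi_1,\dots,\varphi_k$ be as in Theorem \ref{thm:main}, and let $\Phi\in C_c^\infty(\RR^2)$. Then
\[
\cS_\Phi\Big(\prod_{i=1}^kR_t(\varphi_i)\Big)=\mathfrak M(\varphi_1,\dots,\varphi_k)\,c_\Lambda X^2\int_{\RR^2}\Phi+o(X^2).
\]
\end{proposition}
\begin{proof}
Put $P_i=X^{d\sigma_i}$, so that $P_1\cdots P_k=X^{2-2\eta}$ for some $\eta>0$. For a nonempty set $I\subseteq\{1,\dots,k\}$ write
\[
\prod_{i\in I}g_{\varphi_i,p}=m_{I,p}+g_{I,p},
\]
where $m_{I,p}$ is a constant and $g_{I,p}$ has mean zero. Both vanish for $p>\min_{i\in I}P_i$. If $|I|=1$, then $m_{I,p}=0$ and $g_{I,p}$ satisfies \eqref{eq:hyp} by Lemma \ref{lem:rh}. If $|I|\geq2$, then both are $O(1/p)$ and \eqref{eq:hyp} holds trivially. Grouping equal primes, we have
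\begin{equation}\label{eq:expand}
\prod_{i=1}^kR_t(\varphi_i)=\sum_\Pi\ \sum_{\substack{(p_I)_{I\in\Pi}\\\text{distinct}}}\ \prod_{I\in\Pi}\big(m_{I,p_I}+g_{I,p_I}(t)\big),
\end{equation}
where $\Pi$ runs over all partitions of $\{1,\dots,k\}$. We multiply out the last product.

First consider a term with at least one factor $g_{I,p_I}$. Fix the primes belonging to its constant factors, and replace the remaining functions $g_{I,p}$ by zero at these primes. This preserves \eqref{eq:hyp}, uniformly in the fixed primes. By Theorem \ref{thm:key}, the sum over $v$ and the remaining primes is $O(X^{2-\eta+\varepsilon})$. Since $\sum_p|m_{I,p}|\ll\log X$, the total contribution of these terms is $o(X^2)$.

Next consider the terms with only constant factors. Let $\mathbf x_p$ be independent uniformly distributed points of $\PP^1(\FF_p)$, and put $\mathbf R_i=\sum_pg_{\varphi_i,p}(\mathbf x_p)$. The same expansion shows that these terms add up to the expectation of $\mathbf R_1\cdots\mathbf R_k$. Joint cumulants are additive over independent summands. The first cumulants vanish, and those of order $j\geq3$ are
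\[
\ll L^{-j}\sum_p\frac{(\log p)^j}{p^{j/2}}=o(1).
\]
By \eqref{eq:means}, the covariance of $\mathbf R_i$ and $\mathbf R_j$ is
\[
\frac4{L^2}\sum_p\frac{(\log p)^2}{p}\,\widehat\varphi_i\Big(\frac{\log p}L\Big)\widehat\varphi_j\Big(\frac{\log p}L\Big)+o(1)=C(\varphi_i,\varphi_j)+o(1).
\]
Hence the expectation tends to $\mathfrak M(\varphi_1,\dots,\varphi_k)$, and we conclude by \eqref{eq:count}.
\end{proof}

\section{Comparison of the sharp and the smooth averages}
To pass from Proposition \ref{prop:smooth} to Theorem \ref{thm:main} we need moment bounds with no condition on the support.

\begin{lemma}\label{lem:majorant}
Let $u\geq0$ be a function on $\RR$ with $u(x)\ll_N(1+|x|)^{-N}$ for every $N$. Then for every integer $j\geq1$ and every $c>0$,
\[
\sum_{\substack{v\in\Lambda^*\\|v|\leq cX}}\Big(\sum_\gamma u(\widetilde\gamma)\Big)^{2j}\ll X^2 .
\]
In particular, the same bound holds with $\widetilde D_t(\varphi)$ in place of $\sum_\gamma u(\widetilde\gamma)$, for any test function $\varphi$.
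\end{lemma}
\begin{proof}
Let $\omega_0\geq0$ be a test function with $\omega_0\geq1$ on $[-1,1]$ and with $\widehat\omega_0$ supported in $(-1/(dj),1/(dj))$. A multiple of the square of a sufficiently dilated test function which is nonzero at $0$ will do. Put
\[
u^*(x)=\sup_{|y|\geq|x|-1}u(y),\qquad\omega=u^**\omega_0 .
\]
The function $u^*$ is even and rapidly decreasing, so $\omega$ is a test function, and the support of $\widehat\omega$ is contained in that of $\widehat\omega_0$. Moreover $\omega(x)\geq\int_{-1}^1u^*(x-y)\,\rmd y\geq u(x)$. By Assumption \ref{ass:rh}, Lemma \ref{lem:explicit} and \eqref{eq:cond},
\[
0\leq\sum_\gamma u(\widetilde\gamma)\leq D_t(\omega)=R_t(\omega)+O(1).
\]
Now apply Proposition \ref{prop:smooth} to $2j$ copies of $\omega$, with a weight $\Phi\geq0$ which is at least $1$ on $[-c,c]^2$. For the last assertion take $u=|\varphi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
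Write $f(t)=\prod_i\widetilde D_t(\varphi_i)$. By Lemmas \ref{lem:explicit} and \ref{lem:majorant} and H\"older's inequality, Proposition \ref{prop:smooth} remains true with $f$ in place of $\prod_iR_t(\varphi_i)$. Given $\delta>0$, choose $\Phi,\Phi'\in C_c^\infty(\RR^2)$, supported in a box independent of $\delta$, with $|\mathbf 1_\cB-\Phi|^2\leq\Phi'$ and $\int\Phi'\leq\delta^2$. The Cauchy--Schwarz inequality, \eqref{eq:count} and Lemma \ref{lem:majorant} give
\[
\cS_{\mathbf 1_\cB}(f)-\cS_\Phi(f)\ll(\delta+o(1))X^2 .
\]
Also $\int\Phi$ is within $O(\delta)$ of the area of $\cB$. Dividing by $\cS_{\mathbf 1_\cB}(1)$ and letting $\delta\to0$, we obtain the formula for the moments.

To prove \eqref{eq:rank}, choose test functions $h_\delta$ with $h_\delta(0)=1$ such that $\widehat h_\delta$ is supported in $(-1/d,1/d)$ and tends to $\frac d2\mathbf 1_{[-1/d,1/d]}$ in $L^2$ as $\delta\to0$. Put $K_\delta=h_\delta^2$. Then $K_\delta\geq0$, $K_\delta(0)=1$, and $\widehat K_\delta$ is supported in $(-2/d,2/d)$. As $\delta\to0$ we have
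\begin{equation}\label{eq:fejer}
\widehat K_\delta(0)\to\frac d2,\qquad
K_\delta(x)\to\Big(\frac{\sin(2\pi x/d)}{2\pi x/d}\Big)^2\quad\text{uniformly in }x .
\end{equation}
The case $k=1$ says that for fixed $\delta$,
\begin{equation}\label{eq:onelevel}
\lim_{X\to\infty}\EE_X\Big(\rho_t+\sum_{\gamma\neq0}K_\delta(\widetilde\gamma)+(1-\ell_t)\widehat K_\delta(0)\Big)=\widehat K_\delta(0)+\kappa+r .
\end{equation}
The sum over $\gamma$ is nonnegative, and $1-\ell_t\geq-O(1/L)$ by \eqref{eq:cond}. Letting $\delta\to0$ gives \eqref{eq:rank}.
\end{proof}

\section{Proof of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:quartic}]
Here \eqref{eq:rank} reads $\limsup\EE_X\rho_t\leq3/2$. A real primitive character has root number $1$, so $\rho_t$ is even. Hence the proportion of $t$ with $\rho_t>0$ is at most $3/4+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
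For each $T$ in the table, the pairs consisting of an elliptic curve and an embedding of $T$ into it have a fine moduli space, which is $\PP^1_\QQ$ minus the cusps. The universal curve is a semistable surface of type (E). Thus $d$ is the number of cusps, which is $4$, $6$, $8$ and $10$ in the four rows.

By the Lefschetz trace formula and Deligne's construction \cite{Del1}, the inner sum in \eqref{eq:nagao} is, up to $O(1)$, a fixed linear combination of the $p$-th coefficients of cuspidal newforms of weight $3$. The prime number theorem for these forms gives Nagao's formula with $r=0$. Hence \eqref{eq:rank} gives the bound $(d+1)/2$ for every $\Lambda$ and $\cB$.

It remains to change the ordering. For primitive $v$, the height of $E_{[v]}$ is
\begin{equation}\label{eq:height}
e(v)^{-12}\max\big(4|A(v)|^3,27B(v)^2\big),
\end{equation}
where $e(v)$ is the largest integer with $e(v)^4\mid A(v)$ and $e(v)^6\mid B(v)$. By semistability the resultant of $A$ and $B$ is nonzero, and $e(v)$ divides it. So $e(v)$ is bounded and depends only on the image of $[v]$ in $\PP^1(\ZZ/M)$ for some fixed $M$. The primitive vectors with a given image are the primitive vectors of a lattice $\ZZ v_0+M\ZZ^2$. Hence the set of primitive $v$ with $[v]\notin\cT_0$ for which \eqref{eq:height} is at most $X^{12\nu}$ is a finite disjoint union of sets of the form $\cF(X)$.

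The $t$ for which the torsion subgroup is larger than $T$ form a thin set (see also \cite{HS}). They have density zero, and since $\rho_t\geq0$ we may discard them. Every curve with torsion subgroup $T$ comes from exactly $\#\operatorname{Aut}(T)/2$ values of $t$. The corollary follows.
\end{proof}

\section{The case of four singular fibres}
In this section we prove Theorem \ref{thm:positive}. We have $d=4$ and $\kappa=1/2$, and Nagao's formula holds with $r=0$ by \eqref{eq:deligne}. We take $\cB=[-1,1]^2$ and the lattice $\Lambda$ of Proposition \ref{prop:root}. Put $\rho_t'=2$ if $\rho_t$ is even and $\rho_t'=3$ if $\rho_t$ is odd. That proposition gives
\begin{equation}\label{eq:parity}
\EE_X\,\rho_t'\to\frac52 .
\end{equation}

Suppose that the first assertion of the theorem is false. Then there is a sequence $X\to\infty$ along which the proportion of elements of $\cF(X)$ with $\rho_t\leq1$ tends to zero. All limits in this section are taken along this sequence.

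\begin{lemma}\label{lem:extremal}
We have $\EE_X|\rho_t-\rho_t'|\to0$ and $\EE_X|1-\ell_t|\to0$. If $J\subset\RR$ is compact and contains no nonzero even integer, then
\[
\EE_X\,\#\{\gamma\neq0\ |\ \widetilde\gamma\in J\}\to0 .
\]
\end{lemma}
\begin{proof}
The difference $\rho_t-\rho_t'$ equals $-2$ if $\rho_t\leq1$, and is nonnegative otherwise. Hence its average differs from that of its absolute value by $o(1)$. The same is true of $1-\ell_t$, by \eqref{eq:cond}. Subtracting \eqref{eq:parity} from \eqref{eq:onelevel}, we obtain
\[
\lim\EE_X\Big(|\rho_t-\rho_t'|+\sum_{\gamma\neq0}K_\delta(\widetilde\gamma)+|1-\ell_t|\widehat K_\delta(0)\Big)=\widehat K_\delta(0)-2 .
\]
The three terms on the left are nonnegative. By \eqref{eq:fejer}, the right hand side tends to $0$ with $\delta$, and the limit of $K_\delta$ vanishes only at the nonzero even integers. So for small $\delta$ the function $K_\delta$ is bounded below on $J$ by a positive constant independent of $\delta$. Letting $\delta\to0$ proves the lemma.
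\end{proof}

Let $\beta_0$ be a real even smooth function with integral $1$, supported in $[-1/20,1/20]$. Define a test function $\varphi_1$ by
\[
\widehat\varphi_1=2\cdot\mathbf 1_{[-1/4,1/4]}*\beta_0,\qquad\text{that is,}\qquad
\varphi_1(x)=\frac{\sin(\pi x/2)}{\pi x/2}\,\widehat\beta_0(x).
\]
Then $\widehat\varphi_1$ is supported in $[-3/10,3/10]$ and equals $2$ on $[-1/5,1/5]$. Moreover $\varphi_1(0)=1$, and $\varphi_1$ vanishes at the nonzero even integers.

\begin{lemma}\label{lem:quarter}
We have $\EE_X\widetilde D_t(\varphi_1)^2\to1/4$.
\end{lemma}
\begin{proof}
Put
\[
Z_t=\widetilde D_t(\varphi_1)-\Big(\rho_t'-\frac52\Big)=(\rho_t-\rho_t')+2(1-\ell_t)+\sum_{\gamma\neq0}\varphi_1(\widetilde\gamma).
\]
For $\eta>0$, the set $J=\{x\ |\ |\varphi_1(x)|\geq\eta^2\}$ is compact and contains no nonzero even integer. Outside $J$ we have $|\varphi_1|\leq\eta|\varphi_1|^{1/2}$. Lemma \ref{lem:extremal}, and Lemma \ref{lem:majorant} with $u=|\varphi_1|^{1/2}$, give $\limsup\EE_X|Z_t|\ll\eta$. Hence $\EE_X|Z_t|\to0$. By Lemma \ref{lem:majorant} again, $\EE_XZ_t^4\ll1$. Therefore
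\[
\EE_XZ_t^2\leq\big(\EE_X|Z_t|\big)^{2/3}\big(\EE_XZ_t^4\big)^{1/3}\to0 .
\]
Since $|\rho_t'-5/2|=1/2$ for every $t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $\varphi_2$ be a test function with $\widehat\varphi_2$ supported in $(-1/5,1/5)$. Since $3/10+1/5=2/d$, Theorem \ref{thm:main} applies to the pairs $(\varphi_1,\varphi_2)$ and $(\varphi_2,\varphi_2)$. The Cauchy--Schwarz inequality and Lemma \ref{lem:quarter} give
\[
C(\varphi_1,\varphi_2)^2\leq\frac14\,C(\varphi_2,\varphi_2).
\]
Let $\widehat\varphi_2$ tend to $\mathbf 1_{[-1/5,1/5]}$ in $L^2$. Then $C(\varphi_1,\varphi_2)\to4/25$ and $C(\varphi_2,\varphi_2)\to2/25$. We obtain $16/625\leq1/50$, which is false. This proves the first assertion.

The universal curves for $\ZZ/5$, $\ZZ/6$ and $\ZZ/2\times\ZZ/4$ are
\begin{gather*}
y^2+(1-t)xy-ty=x^3-tx^2,\qquad
y^2+(1-t)xy-(t+t^2)y=x^3-(t+t^2)x^2,\\
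y^2=x(x+1)(x+t^2).
\end{gather*}
Their singular fibres lie over $\infty$ and over the roots of $t(t^2-11t-1)$, $t(t+1)(9t+1)$ and $t(t^2-1)$ respectively. So the first assertion applies to them. By \eqref{eq:height} the height of $E_t$ is $\asymp H(t)^{12}$, and the second assertion follows as at the end of Section \ref{sec:cor}.
\end{proof}

\appendix

\section{Equidistribution of the root numbers}\label{sec:root}
The result of this appendix is unconditional. The reduction of root numbers to correlations of multiplicative functions is due to Helfgott \cite{Hel}. To handle a quadratic factor we follow Frantzikinakis and Host \cite{FH}, who use K\'atai's criterion \cite{Kat} in a quadratic ring.

\begin{proposition}\label{prop:root}
Let the surface be as in Theorem \ref{thm:positive}, and let $\cB=[-1,1]^2$. There is a lattice $\Lambda$ containing a primitive vector for which $\EE_X(-1)^{\rho_t}\to0$.
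\end{proposition}

For an integer $D\neq0$ whose prime factors lie in $S$, put $f_D(0)=0$ and
\[
f_D(n)=\prod_{\substack{p\mid n\\p\notin S}}\Big(-\leg Dp\Big)\qquad(n\in\ZZ-\{0\}).
\]

\begin{lemma}\label{lem:gowers}
Let $L_1,\dots,L_4$ be pairwise nonproportional integer valued linear forms on a lattice $\Gamma\subset\RR^2$. Let $\cK\subset\RR^2$ be bounded and convex, and let $h_2,h_3,h_4:\ZZ\to[-1,1]$. Then
\[
\sum_{v\in\Gamma\cap X\cK}f_D(L_1(v))\prod_{i=2}^4h_i(L_i(v))=o(X^2).
\]
\end{lemma}
\begin{proof}
On the positive integers, $f_D$ is the Dirichlet convolution of $\mu(n)\leg{4D}{n}$ with a function $h$ satisfying $\sum|h(n)|/n<\infty$. By the prime number theorem in arithmetic progressions, $f_D$ has mean zero along every progression. A multiplicative function bounded by $1$ with this property satisfies $\|f_D\|_{U^3[N]}\to0$, by the theorem of Frantzikinakis and Host \cite[Theorem 2.5]{FH}.

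Split $\cK$ into convex pieces on which each $L_i$ has constant sign. Four pairwise nonproportional forms are a system of complexity at most $2$. For such a system, the generalized von Neumann theorem \cite[Lemma 4.4 and Proposition 7.1]{GT} states that the sum over a convex body of a product of bounded functions is $o(X^2)$ if one of them has $U^3$ norm $o(1)$. This gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:root}]
We have $(-1)^{\rho_t}=-\prod_pw_p(E_t)$, where $w_p$ is the local root number. Enlarge $S$ so that modulo each $p\notin S$, the four zeros of $F$ remain distinct, are the only zeros of $F$, and are not zeros of $AB$. For primitive $v$ and $p\notin S$ we have $w_p(E_{[v]})=1$ if $p\nmid F(v)$. If $p\mid F(v)$, the reduction is multiplicative, and it is split exactly when $6B(v)$ is a square modulo $p$. Hence
\[
w_p(E_{[v]})=-\leg{6B(v)}{p}.
\]
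This depends only on $[v]$ modulo $p$, because $B$ has even degree.

For each rational zero $[v_j]$ of $F$, with $v_j$ primitive, put $L_j(v)=\langle v,v_j\rangle$ and $f_j=f_{6B(v_j)}$. If all four zeros are rational, put
\[
W(v)=\prod_{j=1}^4f_j(L_j(v)).
\]
Otherwise the last two zeros are $(\theta:1)$ and its conjugate, where $K=\QQ(\theta)$ is a quadratic field. Enlarge $S$ so that $\ZZ_p[\theta]$ is the maximal order of $K\otimes\QQ_p$ for $p\notin S$. For a prime $\mathfrak p$ of $K$ not above $S$, let $\epsilon_{\mathfrak p}$ be minus the quadratic residue symbol of $6B(\theta,1)$ at $\mathfrak p$. For $\xi\in K^\times$ let $\epsilon(\xi)$ be the product of the $\epsilon_{\mathfrak p}$ over those $\mathfrak p$ at which $\xi$ has positive valuation, and let $\epsilon(0)=0$. In this case put
\[
W(a,b)=f_1(L_1(a,b))\,f_2(L_2(a,b))\,\epsilon(a-b\theta).
\]
If $(a,b)$ is primitive, a prime $\mathfrak p$ not above $S$ which divides $a-b\theta$ has degree one, and its conjugate does not divide $a-b\theta$. So in both cases $\prod_{p\notin S}w_p(E_{[v]})=W(v)$ for primitive $v$ with $F(v)\neq0$.

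Fix a primitive $v_0$ with $F(v_0)\neq0$. For a prime $l\neq p$, the $l$-adic Galois representation of $E_t$ over $\QQ_p$ is constant for $t$ in a $p$-adic neighborhood of $[v_0]$, by Kisin's theorem \cite{Kis}. Hence so is $w_p(E_t)$. We choose $M$, a product of powers of the primes of $S$, such that $\prod_{p\in S}w_p$ is constant on $\Lambda^*$ for $\Lambda=\ZZ v_0+M\ZZ^2$. It remains to show that the sum of $W$ over $\cF(X)$ is $o(X^2)$.

We detect primitive vectors by M\"obius inversion. The divisors greater than $E$ contribute $O(X^2/E)$. So it suffices to prove that
\[
T(X):=\sum_{v\in\Gamma\cap X\cB}W(v)=o(X^2)
\]
for every sublattice $\Gamma\subseteq\ZZ^2$ of finite index.

\emph{Case 1: All four zeros are rational.} This is Lemma \ref{lem:gowers}.

\emph{Case 2: Two zeros are quadratic.} We identify $\QQ^2$ with $K$ by $(a,b)\mapsto a-b\theta$. Put
\[
h(\xi)=\mathbf 1_{X\cB}(\xi)f_1(L_1(\xi))f_2(L_2(\xi)),
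\]
so that $T(X)=\sum_{\xi\in\Gamma}\epsilon(\xi)h(\xi)$. Write $L_j(\xi)=\operatorname{Tr}(c_j\xi)$ with $c_j\in K^\times$. Then $c_1/c_2\notin\QQ$.

Choose $q\geq1$ with $q\mathcal O_K\Gamma\subseteq\Gamma$. Consider the prime elements $\varpi\equiv1\pmod q$ of $\mathcal O_K$ lying over large split primes $p$, one for each $p$. By the prime ideal theorem for ray classes, the sum of $1/p$ over them diverges. Multiplying by a unit congruent to $1$ modulo $q$ if necessary, we may assume that both conjugates of $\varpi$ have absolute value at least $1$. As $p$ is large, $c_1$ and $c_2$ are units above $p$, and $\varpi\Gamma$ is the sublattice of index $p$ consisting of the elements of $\Gamma$ divisible by $\varpi$.

Let $\cP$ be a finite set of such elements with $\Sigma:=\sum_{\varpi\in\cP}1/p\geq1$. Let $n(\xi)$ be the number of $\varpi\in\cP$ dividing $\xi$. In the following, $O$-constants are independent of $\cP$, and $X$ is large in terms of $\cP$. Counting lattice points gives $\sum_{\xi\in\Gamma\cap X\cB}(n(\xi)-\Sigma)^2\ll\Sigma X^2$. Moreover $\epsilon(\varpi\xi)=\epsilon(\varpi)\epsilon(\xi)$ unless $\varpi$ divides $\xi$, and $\varpi^2\Gamma$ has $O(X^2/p^2)$ points in $X\cB$. Hence
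\[
T(X)=\frac1\Sigma\sum_{\xi\in\Gamma}\epsilon(\xi)\sum_{\varpi\in\cP}\epsilon(\varpi)h(\varpi\xi)+O(X^2\Sigma^{-1/2}).
\]
Since the conjugates of $\varpi$ have absolute value at least $1$, only $O(X^2)$ values of $\xi$ contribute. By the Cauchy--Schwarz inequality,
\[
T(X)^2\ll\frac{X^2}{\Sigma^2}\sum_{\varpi,\varpi'\in\cP}\Big|\sum_{\xi\in\Gamma}h(\varpi\xi)h(\varpi'\xi)\Big|+\frac{X^4}{\Sigma}.
\]
The terms with $\varpi=\varpi'$ contribute $O(X^4/\Sigma)$. If $\varpi\neq\varpi'$, then $c_i\varpi/(c_j\varpi')$ has different valuations at the two primes above $p$, so it is irrational. Thus the four forms $L_i(\varpi\xi)$, $L_j(\varpi'\xi)$ with $i,j\in\{1,2\}$ are pairwise nonproportional. By Lemma \ref{lem:gowers}, with $\cK=\varpi^{-1}\cB\cap\varpi'^{-1}\cB$, the inner sum is $o(X^2)$. We conclude that $\limsup|T(X)|/X^2\ll\Sigma^{-1/2}$, and $\Sigma$ can be taken arbitrarily large.
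\end{proof}

\end{document}
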